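\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pf}{\noindent{\bf Proof: }}
\newcommand{\rem}{\medskip\noindent{\bf Remark: }}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ep}{\hfill{$\Box$}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ran}{\mathrm{Ran}\,}
\newcommand{\Hi}{{\cal H}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{A Short Commutator Proof for Perturbed Unitary Laurent Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U$ be a unitary compact perturbation of a unitary Laurent operator on $l^2(\Z^d)$, of class ${\cal C}^{1,1}$ with respect to the natural conjugate operator. Astaburuaga, Bourget and Cort\'es proved that, away from the critical values of the symbol, $U$ has locally finite point spectrum and no singular continuous spectrum, and that a limiting absorption principle holds off the eigenvalues. We give a short self-contained proof under the same hypotheses. It uses an explicit deformation of $U$ whose error term is exactly the second difference defining the class ${\cal C}^{1,1}$. The operator to be inverted is then strictly accretive on the whole space. No spectral cutoff, interpolation theory or prior Mourre theorem is needed.
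\end{abstract}

\noindent{\it Keywords:} Unitary operator, Laurent operator, positive commutator, limiting absorption principle.

\section{Introduction}

Mourre's method \cite{mo} derives spectral information from the local positivity of a commutator. In \cite{abc2}, Astaburuaga, Bourget and Cort\'es applied it to compact perturbations $U$ of unitary Laurent operators. They verify a Mourre estimate and then invoke the abstract theorem of \cite{abc1}, a unitary version of Chapter 7 of \cite{abmg}. That theorem carries the main difficulty, which is to obtain a limiting absorption principle (LAP) when $U$ is only of class ${\cal C}^{1,1}$. The known shortcuts assume more. The reduction by Cayley transform in \cite{frt} requires a spectral gap or the smaller class $C^{1+0}$, and the self-adjoint arguments of \cite{gj}, \cite{ger} use a second commutator.

The closest works at the ${\cal C}^{1,1}$ level are those of Asch and Bourget \cite{ab}, who also treat contractions, and of Kruse \cite{kr}, who also obtains higher regularity. Kruse's proof is the most direct one we know. Both replace $U$ by a deformation $U_\eps$, and both then have two technical tasks. The first is to prove that the error made in the deformation is integrable. For this, \cite{ab} quotes the approximation Lemma 7.3.6 of \cite{abmg}, and \cite{kr} quotes a Littlewood--Paley description of the regularity classes (see \cite{bgs}). The second is to invert $1-zU_\eps^*$ from positivity which is only local. This is done by passing to a strict Mourre estimate on a small arc, splitting the space with a spectral projector, and controlling the resulting remainders in a pair of inequalities, one for the operator and one for its adjoint.

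Here we reprove the main theorem of \cite{abc2}, in its global and local versions (Theorems \ref{glob} and \ref{loc}). Each of the two tasks is reduced to a few lines.
\begin{itemize}
\item We average $e^{i\eps sA}Ue^{-i\eps sA}$ over $s\in[-1,1]$ against a multiple of $\mathrm{sgn}(s)/(s-i)$. The error is then \emph{equal} to the second difference of $U$ divided by $\eps\ln2$ (Lemma \ref{deform}). The required integrability is the hypothesis itself.
\item We show that $\Re(1-\bar zU_\eps)\geq c\eps$ on the whole space, without projector or remainder (Lemma \ref{accr}). The curvature of the unit circle does the localization: if $\bra u,Uu\ket$ is close to a point of the circle, then the unit vector $u$ is an approximate eigenvector. So the commutator only has to be positive along Weyl sequences. Compact terms vanish along such sequences, and positivity is read off the symbol.
\end{itemize}
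We have not met these two observations in the literature. The other ingredients are known. The differential inequality and the quadratic estimate behind it are due to Mourre \cite{mo}. Regularization along the group generated by $A$ comes from \cite{abmg}, \cite{bgs}. Our formula is a pseudoanalytic extension in the sense of Dyn'kin \cite{dyn}, and was suggested by the averaging formula of Beurling and Ahlfors \cite{ba}. Arguments by contradiction along sequences were used in Mourre theory by Gol\'enia and Jecko \cite{gj}. The virial argument and Lemmas \ref{c1u} and \ref{flow} are standard, and we include their proofs.

Section 2 contains the setting and the statements. They are proved in Section 3. The two standard lemmas are proved in Section 4.\\

\noindent{\bf Notations:} $\Hi$ is a complex Hilbert space, whose inner product is antilinear in the first variable, and ${\cal B}(\Hi)$ is its algebra of bounded operators. We write $\Re B=(B+B^*)/2$ and $\bra A\ket=(1+A^2)^{1/2}$. The set of eigenvalues of $U$ is $\sigma_{\rm pp}(U)$. The open unit disc is $\D$, and $\T={\mathbb R}/2\pi\Z$. We identify $l^2(\Z^d)$ with $L^2(\T^d)$ by Fourier series. The position operators $X_j$ then become $-i\partial_{\theta_j}$, and their common domain becomes the Sobolev space $H^1(\T^d)$.

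\section{Preliminaries and Main Results}

\subsection{Laurent Operators}

Let $f:\T^d\to\partial\D$ be continuous. The Laurent operator $L_f$ is the convolution by the Fourier coefficients of $f$, that is, the multiplication by $f$ on $L^2(\T^d)$. We use the same notation for any bounded symbol. The operator $L_f$ is unitary and $\sigma_{\rm ess}(L_f)=\Ran f$. The critical set $\kappa_f$ consists of the points where $f$ is not differentiable or $\nabla f=0$.

\subsection{Commutators and Regularity}

Let $A$ be self-adjoint on $\Hi$. For $B\in{\cal B}(\Hi)$, set
\[
\tau_tB=e^{itA}Be^{-itA},\qquad \omega_B(t)=\|\tau_tB+\tau_{-t}B-2B\| .
\]
One writes $B\in{\cal C}^{1,1}(A)$ if $\int_0^1\omega_B(t)\,t^{-2}dt<\infty$, and $B\in C^1_u(A)$ if $t\mapsto\tau_tB$ is $C^1$ in norm. In the latter case we put $\ad_AB=-i\partial_t\tau_tB|_{t=0}$. This is the usual commutator:
\begin{equation}\label{form}
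\bra\varphi,(\ad_AB)\psi\ket=\bra A\varphi,B\psi\ket-\bra B^*\varphi,A\psi\ket,\qquad \varphi,\psi\in{\cal D}(A).
\end{equation}
The usual rules of calculus apply to norm derivatives. Thus $C^1_u(A)$ is a $*$-algebra, stable under inversion, on which $\ad_A$ is a derivation. If $B\in C^1_u(A)$ is compact, so is $\ad_AB$, as a norm limit of compact difference quotients.

\begin{lem}\label{c1u} ${\cal C}^{1,1}(A)\subset C^1_u(A)$.
\end{lem}

Given a unitary operator $U$, let
\[
R(z)=\bra A\ket^{-1}(1-zU^*)^{-1}\bra A\ket^{-1},\qquad |z|\neq1 .
\]
We say that a LAP holds for $U$ on $S\subset\partial\D$ w.r.t.\ $A$ if $R$ extends norm continuously from $\{|z|<1\}$ to $\{|z|<1\}\cup S$, and from $\{|z|>1\}$ to $\{|z|>1\}\cup S$.

\rem This implies the three properties which define the LAP in \cite{abc2}. Indeed, let $S_0\subset S$ be compact. By compactness, and because $\|R(z)\|\leq1$ for $|z|\geq2$, the function $R$ is bounded on the union of the rays through $S_0$. Its two boundary values are attained in norm, uniformly on $S_0$, and they are norm continuous.

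\subsection{Conjugate Operators}

A real vector field $g$ of class $C^2$ on $\T^d$ defines a symmetric operator on $H^1(\T^d)$,
\[
A_g=\frac12\sum_{j=1}^d(L_{g_j}X_j+X_jL_{g_j})=-i\Big(g\cdot\nabla+\frac12\,\mathrm{div}\,g\Big).
\]

\begin{lem}\label{flow} $A_g$ is essentially self-adjoint; its closure is denoted by the same letter. If $f$ is continuous on $\T^d$ and $C^1$ near the support of $g$, then $L_f\in C^1_u(A_g)$ and $\ad_{A_g}L_f=L_{-ig\cdot\nabla f}$.
\end{lem}

Products such as $g\cdot\nabla f$ are extended by zero outside the support of the first factor. We shall take $g=if\nabla\bar f$, or a truncation of this field. It is real because $|f|=1$.

\subsection{Main results}

The next three statements are Theorem 2.1, Theorem 2.2 and Proposition 2.1 of \cite{abc2}.

\begin{thm}\label{glob}{\bf (Global version)} Let $f\in C^3(\T^d)$ be non-constant with $|f|=1$, and let $A=A_{if\nabla\bar f}$. Suppose that $U\in{\cal C}^{1,1}(A)$ is unitary and that $L_f^*U-1$ is compact. Then $\sigma_{\rm ess}(U)=\Ran f$, and:
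\begin{itemize}
\item[(a)] Every compact subset of $\Ran f\setminus f(\kappa_f)$ contains finitely many eigenvalues of $U$, counted with multiplicity.
\item[(b)] A LAP holds for $U$ on $\Ran f\setminus(\sigma_{\rm pp}(U)\cup f(\kappa_f))$ w.r.t.\ $A$. There is no singular continuous spectrum in $\Ran f\setminus f(\kappa_f)$.
\end{itemize}
If $f(\kappa_f)$ has finitely many accumulation points, the singular continuous spectrum of $U$ is empty.
\end{thm}

\begin{thm}\label{loc}{\bf (Local version)} Let $f\in C^0(\T^d)$ be non-constant with $|f|=1$, and let $\Lambda\subset\T$ be open with $e^{i\overline\Lambda}\subset\Ran f\setminus f(\kappa_f)$. Assume that $f$ is $C^3$ on an open set $\Theta\supset\overline{f^{-1}(e^{i\Lambda})}$. Let $\eta\in C_0^\infty(\Theta)$ be real and equal to $1$ on $\overline{f^{-1}(e^{i\Lambda})}$, and let $A=A_{i\eta f\nabla\bar f}$. Suppose that $U\in{\cal C}^{1,1}(A)$ is unitary and that $L_f^*U-1$ is compact. Then $\sigma_{\rm ess}(U)=\Ran f$, and:
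\begin{itemize}
\item[(a)] Every compact subset of $e^{i\Lambda}$ contains finitely many eigenvalues of $U$, counted with multiplicity.
\item[(b)] A LAP holds for $U$ on $e^{i\Lambda}\setminus\sigma_{\rm pp}(U)$ w.r.t.\ $A$. There is no singular continuous spectrum in $e^{i\Lambda}$.
\end{itemize}
\end{thm}

For lattice translations, only the commutator of the perturbation needs to be compact.

\begin{prop}\label{transl} Let $f(\theta)=e^{i\alpha\cdot\theta}$ with $\alpha\in\Z^d\setminus\{0\}$, and let $A=\alpha\cdot X$. Suppose that $U\in{\cal C}^{1,1}(A)$ is unitary and that $\ad_A(L_f^*U)$ is compact. Then $U$ has finitely many eigenvalues, counted with multiplicity, and no singular continuous spectrum. A LAP holds on $\partial\D\setminus\sigma_{\rm pp}(U)$ w.r.t.\ $A$.
\end{prop}

The three proofs are completed in Section 3.5.

\section{Technicalities}

In Sections 3.1--3.3, $A$ is any self-adjoint operator on $\Hi$ and $U\in{\cal C}^{1,1}(A)$ is unitary. We write $U(t)=\tau_tU$. By Lemma \ref{c1u}, this function is $C^1$ in norm, and $U'(0)=i\,\ad_AU$.

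\subsection{Mourre Theory along Weyl Sequences}

A Weyl sequence for $U$ at $\lambda\in\partial\D$ is a sequence of unit vectors $u_n$ which tends weakly to $0$ and satisfies $\|(U-\lambda)u_n\|\to0$.

\begin{defin} We call $\lambda\in\partial\D$ a Mourre point if every Weyl sequence at $\lambda$ satisfies
\begin{equation}\label{M}
\limsup_{n\to\infty}\ \Re\big(\bar\lambda\bra u_n,(\ad_AU)u_n\ket\big)>0 .
\end{equation}
\end{defin}

\begin{thm}\label{abs} Let $\Omega\subset\partial\D$ be an open set of Mourre points.
\begin{itemize}
\item[(a)] Every compact subset of $\Omega$ contains finitely many eigenvalues of $U$, counted with multiplicity.
\item[(b)] A LAP holds for $U$ on $\Omega\setminus\sigma_{\rm pp}(U)$ w.r.t.\ $A$. There is no singular continuous spectrum in $\Omega$.
\end{itemize}
\end{thm}

\rem The customary hypothesis is $EU^*(\ad_AU)E\geq aE+K$, where $a>0$, $K$ is compact and $E$ is the spectral projector of $U$ on $\Omega$. It implies (\ref{M}) at each $\lambda\in\Omega$, since $Eu_n-u_n\to0$ and $Ku_n\to0$ along a Weyl sequence. So Theorem \ref{abs} contains the abstract result which \cite{abc2} quotes as its Theorem 4.2.

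\subsection{An Explicit Deformation}

For $\eps>0$, define
\[
U_\eps=\int_{-1}^1k(s)\,U(\eps s)\,ds,\qquad k(s)=\frac1{\ln2}\,\frac{\mathrm{sgn}\,s}{s-i}\,.
\]
Since $U(\cdot)$ is $C^1$ in norm, so is $\eps\mapsto U_\eps$, and each $U_\eps$ belongs to $C^1_u(A)$.

\begin{lem}\label{deform} We have $U_\eps=U-\eps\,\ad_AU+o(\eps)$ in norm as $\eps\to0$, and
\begin{equation}\label{dbar}
\partial_\eps U_\eps+\ad_AU_\eps=\frac{U(\eps)+U(-\eps)-2U}{\eps\ln2}\,.
\end{equation}
\end{lem}
\pf We have $\int k=\frac1{\ln2}\int_0^1\frac{2s}{1+s^2}\,ds=1$ and $\int(s-i)k(s)\,ds=0$, hence $\int sk(s)\,ds=i$. Integrating $U(\eps s)=U+i\eps s\,\ad_AU+o(\eps)$ against $k$ gives the first claim. Next, $\tau_tU_\eps=\int k(s)U(t+\eps s)\,ds$. Differentiating in $\eps$ and in $t$, we get
\[
\partial_\eps U_\eps+\ad_AU_\eps=\int_{-1}^1(s-i)k(s)\,U'(\eps s)\,ds=\frac1{\ln2}\int_{-1}^1\mathrm{sgn}(s)\,U'(\eps s)\,ds ,
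\]
which is (\ref{dbar}). \ep

\begin{lem}\label{accr} Let $\lambda$ be a Mourre point which is not an eigenvalue of $U$. There is $c\in(0,1]$ such that
\begin{equation}\label{pos}
\Re(1-\bar zU_\eps)\geq c\,\eps\qquad\text{whenever}\quad 0<\eps\leq c,\quad |z|\leq1,\quad |z-\lambda|\leq c .
\end{equation}
\end{lem}
\pf Suppose that (\ref{pos}) fails for every $c=1/n$. Then there are $\eps_n\to0$, $z_n\to\lambda$ with $|z_n|\leq1$, and unit vectors $u_n$ such that $\Re\bra u_n,(1-\bar z_nU_{\eps_n})u_n\ket<\eps_n/n$. Since $U$ is unitary,
\[
\|(U-z_n)u_n\|^2=1+|z_n|^2-2\Re\big(\bar z_n\bra u_n,Uu_n\ket\big)\leq2\Re\bra u_n,(1-\bar z_nU)u_n\ket .
\]
The expansion in Lemma \ref{deform} therefore yields
\begin{equation}\label{contra}
\tfrac12\|(U-z_n)u_n\|^2+\eps_n\,\Re\big(\bar\lambda\bra u_n,(\ad_AU)u_n\ket\big)\leq o(\eps_n).
\end{equation}
The second term is $O(\eps_n)$, so $\|(U-\lambda)u_n\|\to0$. Every weak limit point of $(u_n)$ then lies in $\ker(U-\lambda)=\{0\}$. Hence $(u_n)$ is a Weyl sequence at $\lambda$. Dropping the first term of (\ref{contra}) and dividing by $\eps_n$, we contradict (\ref{M}). \ep

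\subsection{Proof of Theorem \ref{abs}}

{\bf Eigenvalues.} We use the virial argument (see \cite{abmg}, \cite{frt}). An eigenvector $u$ of $U$ is an eigenvector of $U^*$ for the conjugate eigenvalue, so
\[
\bra u,(U(t)-U)e^{itA}u\ket=\bra u,(e^{itA}U-Ue^{itA})u\ket=0 .
\]
Dividing by $t\to0$ gives $\bra u,(\ad_AU)u\ket=0$. If (a) failed, there would be an orthonormal sequence of eigenvectors whose eigenvalues converge to a point of $\Omega$. This would be a Weyl sequence violating (\ref{M}). So (a) holds. In particular, $\Omega'=\Omega\setminus\sigma_{\rm pp}(U)$ is open and $\Omega\setminus\Omega'$ is countable.

\medskip\noindent{\bf Limiting absorption.} Fix $\lambda\in\Omega'$, and let $c,\eps,z$ be as in (\ref{pos}). By that inequality, $1-\bar zU_\eps$ and its adjoint are bounded below by $c\eps$. Thus $G_\eps=(1-\bar zU_\eps)^{-1}$ exists and $\|G_\eps\|\leq(c\eps)^{-1}$. Take a unit vector $\varphi$ and put
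\[
\psi=\bra A\ket^{-1}\varphi,\qquad F_\eps=\bra\psi,G_\eps\psi\ket .
\]
Testing (\ref{pos}) on the vectors $G_\eps\psi$ and $G_\eps^*\psi$ gives
\begin{equation}\label{quad}
c\eps\,\|G_\eps\psi\|^2\leq\Re F_\eps,\qquad c\eps\,\|G_\eps^*\psi\|^2\leq\Re F_\eps .
\end{equation}
Both $\partial_\eps$ and $\ad_A$ are derivations, so $(\partial_\eps+\ad_A)G_\eps=\bar zG_\eps(\partial_\eps U_\eps+\ad_AU_\eps)G_\eps$. With (\ref{form}), this gives
\[
\partial_\eps F_\eps=\bra G_\eps^*\psi,A\psi\ket-\bra A\psi,G_\eps\psi\ket+\bar z\,\bra G_\eps^*\psi,(\partial_\eps U_\eps+\ad_AU_\eps)G_\eps\psi\ket .
\]
We insert (\ref{dbar}) and (\ref{quad}), and use $\|A\psi\|\leq1$ and $2\sqrt x\leq1+x$. The result is
\begin{equation}\label{ode}
|\partial_\eps F_\eps|\leq m(\eps)\,(1+\Re F_\eps),\qquad m(\eps)=\frac1{\sqrt{c\eps}}+\frac1{c\ln2}\,\frac{\omega_U(\eps)}{\eps^2}\,.
\end{equation}
The function $m$ is integrable on $(0,c)$, by the definition of ${\cal C}^{1,1}(A)$. Since $|\partial_\eps\ln(1+\Re F_\eps)|\leq m(\eps)$ and $|F_c|\leq c^{-2}$, we have
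\[
1+\Re F_\eps\leq C:=(1+c^{-2})\exp\int_0^cm .
\]
So $|\partial_\eps F_\eps|\leq Cm(\eps)$, where $C$ and $m$ depend neither on $z$ nor on $\varphi$. The norm of an operator is at most twice its numerical radius, whence
\[
\|\bra A\ket^{-1}(G_\eps-G_\delta)\bra A\ket^{-1}\|\leq2C\int_\delta^\eps m,\qquad 0<\delta<\eps\leq c .
\]
As $\eps\to0$, the norm continuous functions $z\mapsto\bra A\ket^{-1}G_\eps\bra A\ket^{-1}$ therefore converge uniformly on $\{|z|\leq1,\ |z-\lambda|\leq c\}$. For $|z|<1$ their limit is
\[
\Gamma(z)=\bra A\ket^{-1}(1-\bar zU)^{-1}\bra A\ket^{-1}.
\]
Since $\lambda\in\Omega'$ was arbitrary, $\Gamma$ extends norm continuously from $\D$ to $\D\cup\Omega'$. The LAP follows, because $R(z)=\Gamma(z)^*$ for $|z|<1$ and $R(z)=\bra A\ket^{-2}-\Gamma(1/\bar z)$ for $|z|>1$.

\medskip\noindent{\bf Singular continuous spectrum.} Let $\mu$ be the spectral measure of $U$ for the vector $\psi=\bra A\ket^{-1}\varphi$. Its Poisson integral is $P(z)=2\Re\bra\varphi,\Gamma(z)\varphi\ket-\|\psi\|^2$, which extends continuously to $\D\cup\Omega'$. The measures $P(re^{i\theta})\,d\theta/2\pi$ converge weakly to $\mu$ as $r\uparrow1$, so $\mu$ has a continuous density on $\Omega'$. As $\bra A\ket^{-1}$ has dense range, $U$ is purely absolutely continuous on $\Omega'$. The countable set $\Omega\setminus\Omega'$ carries no continuous measure. \ep

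\rem Sharper weights, as in \cite{abc1}, \cite{ab}, \cite{kr}, are not needed for Section 2, but the usual modification gives them. Take $F_\eps=\bra\psi_\eps,G_\eps\psi_\eps\ket$ with $\psi_\eps=e^{-\eps\bra A\ket}\psi$. The two new terms in $\partial_\eps F_\eps$ are bounded using (\ref{quad}) for $\psi_\eps$. So (\ref{ode}) holds with the first term of $m$ multiplied by $2\|\bra A\ket\psi_\eps\|$. It follows that $\bra\psi,(1-\bar zU)^{-1}\psi\ket$ extends continuously to $\D\cup\Omega'$ as soon as $\int_0^1\eps^{-1/2}\|\bra A\ket\psi_\eps\|\,d\eps<\infty$, a condition which describes the Besov space $({\cal D}(A),\Hi)_{1/2,1}$. If $\psi=\bra A\ket^{-s}\varphi$ with $1/2<s\leq1$ and $\|\varphi\|=1$, then $\|\bra A\ket\psi_\eps\|\leq\eps^{s-1}$, and the LAP holds in norm with the weights $\bra A\ket^{-s}$.

\subsection{Mourre estimates}

We return to $l^2(\Z^d)$. To treat Theorems \ref{glob} and \ref{loc} together, put $\eta=1$ in the first case. The function $b=\eta|\nabla f|^2$ is real and continuous on $\T^d$.

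\begin{prop}\label{mourre} Under the hypotheses of Theorem \ref{glob} or \ref{loc}, let $\lambda\in\partial\D$ be such that $b>0$ on the (possibly empty) set $f^{-1}(\{\lambda\})$. Then $\lambda$ is a Mourre point.
\end{prop}
\pf The operator $U-L_f$ is compact, and it belongs to $C^1_u(A)$ by Lemmas \ref{c1u} and \ref{flow}. So $\ad_A(U-L_f)=\ad_AU-L_{bf}$ is compact too. The open sets $\{b\,\Re(\bar\lambda f)+N|f-\lambda|^2>0\}$ increase with $N$ and cover $\T^d$. By compactness, there are $N,a>0$ such that
\[
b\,\Re(\bar\lambda f)+N|f-\lambda|^2\geq a\quad\text{on }\T^d .
\]
Let $(u_n)$ be a Weyl sequence for $U$ at $\lambda$. Compact operators send it to zero in norm. Hence $\|(L_f-\lambda)u_n\|\to0$, and
\begin{align*}
\Re\big(\bar\lambda\bra u_n,(\ad_AU)u_n\ket\big)&=\bra u_n,L_{b\,\Re(\bar\lambda f)}u_n\ket+o(1)\\
&\geq a-N\|(L_f-\lambda)u_n\|^2+o(1)=a+o(1).
\end{align*}
This proves (\ref{M}). \ep

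\subsection{Proofs of Theorems \ref{glob}, \ref{loc} and Proposition \ref{transl}}

In both theorems, $\sigma_{\rm ess}(U)=\Ran f$ by Weyl's theorem, since $U-L_f$ is compact.

For Theorem \ref{glob}, take $\Omega=\partial\D\setminus f(\kappa_f)$, which is open since $\kappa_f$ is compact. For Theorem \ref{loc}, take $\Omega=e^{i\Lambda}$. In either case $\eta=1$ and $\nabla f\neq0$ on $f^{-1}(\Omega)$. By Proposition \ref{mourre}, $\Omega$ consists of Mourre points, and Theorem \ref{abs} gives (a) and (b). If $f(\kappa_f)$ has finitely many accumulation points, it is countable and carries no continuous measure. This gives the last assertion of Theorem \ref{glob}.

In Proposition \ref{transl}, $A=A_g$ with the constant field $g=\alpha$, and $\ad_AL_f=|\alpha|^2L_f$. The product rule gives $\ad_AU=|\alpha|^2U+L_f\,\ad_A(L_f^*U)$, where the last term is compact. The expression in (\ref{M}) thus tends to $|\alpha|^2$ along every Weyl sequence. Theorem \ref{abs} applies with $\Omega=\partial\D$. \ep

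\section{On Regularity Classes}

The two facts proved here are classical, see Chapter 5 and Section 7.6 of \cite{abmg}.

\subsection{Proof of Lemma \ref{c1u}}

Let $B\in{\cal C}^{1,1}(A)$ and $D_h=(\tau_hB-B)/h$. Then $\|D_{2h}-D_h\|=\omega_B(h)/2h$ for $h>0$. Since
\[
\int_1^2\sum_{n\geq1}2^n\omega_B(2^{-n}h)\,\frac{dh}{h^2}=\int_0^1\omega_B(t)\,\frac{dt}{t^2}<\infty ,
\]
the series converges for some $h\in[1,2]$. With $h_n=2^{-n}h$, the sequence $D_{h_n}$ therefore has a norm limit $D$. For $\varphi,\psi\in{\cal D}(A)$, the function $t\mapsto\bra\varphi,(\tau_tB)\psi\ket=\bra e^{-itA}\varphi,Be^{-itA}\psi\ket$ is $C^1$. Its derivative, computed along the increments $h_n$, is $\bra\varphi,(\tau_tD)\psi\ket$. Hence
\[
\tau_tB-\tau_sB=\int_s^t\tau_rD\,dr
\]
in the weak sense, and $t\mapsto\tau_tB$ is Lipschitz in norm. Each map $t\mapsto\tau_tD_{h_n}$ is then norm continuous, and so is their uniform limit $t\mapsto\tau_tD$. The last display now shows that $B\in C^1_u(A)$. \ep

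\subsection{Proof of Lemma \ref{flow}}

We use Nelson's criterion (\cite{rs}, Theorem VIII.10): if a strongly continuous unitary group preserves a dense subspace and is strongly differentiable on it, then that subspace is a core for its generator.

Let $\phi_t$ be the flow of $g$, which is of class $C^2$. The operators $V_tu=(\det D\phi_t)^{1/2}\,u\circ\phi_t$ form a strongly continuous unitary group on $L^2(\T^d)$. They preserve $C^1(\T^d)$, and $\partial_tV_tu|_{t=0}=iA_gu$ on that space. So $A_g$ is essentially self-adjoint on $C^1(\T^d)$. Its symmetric extension to $H^1(\T^d)$ has the same closure, and $V_t=e^{itA_g}$.

It follows that $\tau_tL_f=L_{f\circ\phi_t}$. The flow preserves the support of $g$ and fixes all other points, so $\partial_t(f\circ\phi_t)=(g\cdot\nabla f)\circ\phi_t$ on $\T^d$. Since $g\cdot\nabla f$ is uniformly continuous, the right-hand side is continuous in $t$ for the supremum norm. Thus $L_f\in C^1_u(A_g)$ and $\ad_{A_g}L_f=L_{-ig\cdot\nabla f}$. \ep

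\end{document}
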